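# Entanglement distribution in logarithmic time with two atoms per repeater station

Claude

*Autonomous unpublished manuscript*

## Abstract

Heralded gates between atoms in an optical cavity allow entanglement swapping with almost no error, but they often fail. A failed swap destroys both input pairs, so the rate of a repeater with $N$ links falls as a power of $N$. We show that the same hardware, with two qubit atoms per station, can avoid this decay for every gate success probability $p>0$. The stations grow a linear cluster state and repair it locally. The end stations are then entangled after $O(\log N)$ rounds, and the secret key rate falls only as $1/\log N$, signalling delays included. We also find the optimal time over all adaptive protocols. For small $p$ it is $2^{(\xi+o(1))\log_2^2(1/p)}\ln N$ times the time needed to create one link, where $\xi\approx0.69$ is given by an explicit integral. For $p>2/3$ a simpler protocol is already logarithmic, and we bound its rate over 1000 km.

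## I. Introduction

Quantum repeaters overcome fiber loss by creating entanglement over short links and then connecting the links [1]. Borregaard, Kómár, Kessler, Lukin and Sørensen compared a range of repeaters built from single atoms in cavities [2]. Their best design combines two-photon entanglement generation with a heralded CZ gate [3]. This gate is nearly perfect when it succeeds, which happens with probability $p\approx1-6/\sqrt C$ at large cooperativity $C$. The price is paid in the rate, because every swap level costs a factor of about $2p/3$. They find about 16 Hz over 1000 km for $C=1000$, but only 1.5 Hz for $C=100$.

Delivery times with probabilistic swapping have since been bounded and optimized [4,5]. No choice of swap order removes the power law, even with unlimited memory [6]. Error correction works on a line of qubits [7,8] and gives one-shot entanglement generation in planar networks [9], but these constructions need error rates below a small threshold.

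Cluster states offer another route. Barrett and Kok [10] and Duan and Raussendorf [11] showed that they can be grown with any $p>0$, because a failed gate only damages the end of a chain. The overhead in Ref. [11] is $(1/p)^{\log_2(4/p)}$, and limits on such growth strategies were studied in Ref. [12]. These schemes simply try again on the two shortened chains. In a repeater this is impossible, since the shortened chains end in different stations, and closing the gap requires further gates that can also fail. The closest work to ours is the merging-based repeater of Mor-Ruiz et al. [13], who proposed to patch such gaps. Their protocol restarts once a gap has grown a fixed number of times. They demonstrate an advantage over swapping by simulation, but obtain no scaling law.

Here we combine the recovery step of Refs. [10,11] and the patching idea of Ref. [13] with an architecture that never restarts globally. We prove that it takes logarithmic time for every $p>0$, on the hardware of Ref. [2]. We then prove a matching lower bound, which also fixes the leading dependence on $p$. All results are analytical.

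## II. Self-repairing quantum repeater

The repeater has stations $0,\dots,N$, where $N\ge2$, separated by a distance $L_0$. Each station holds two qubit atoms, besides the auxiliary atom that mediates the gate. Time is counted in rounds of length $\tau=L_0/c+\tau_{\rm loc}$, where $\tau_{\rm loc}$ covers one gate and the accompanying single-qubit operations. A message crosses one link per round. There are two entangling operations, both heralded.

- A *link attempt* overwrites one atom in each of two neighboring stations and creates a Bell pair with probability $P_0$.
- A *gate* on the two atoms of a station succeeds with probability $p$, independently of their state. Otherwise both qubits are lost.

As in Ref. [2], storage, single-qubit rotations and atomic measurements are ideal. Unheralded errors are considered in Sec. II B.

Each station assigns one atom to each of its links. A link is *present* when it holds the state ${\rm CZ}|{+}{+}\rangle$. A station is *joined* when a CZ gate has succeeded between its atoms. In contrast to swapping, no measurement follows the gate. A *segment* is a run of present links whose inner stations are all joined, and its state is a linear cluster state. The standard rules for such states (App. A) give the following.

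1. A successful gate at the station where two segments meet makes them one segment.
2. A failed gate costs each of the two segments only the link next to that station.
3. Any link can be deleted at will. Losing a link undoes the joins at its two ends.

The repeater is *complete* when one segment covers all $N$ links. Measuring all inner atoms in the $X$ basis then leaves a Bell pair between the end stations.

### A. Repeater architecture

We use two subroutines. The first, **Build**, creates a segment on an empty interval of $\ell$ links. For $\ell=1$ it repeats link attempts. For $\ell\ge2$ it depends on integers $1\le b<\ell$ and $1\le q\le\ell-b$.

1. Build a segment on the first $\ell-b$ links.
2. Build a segment on all links of the interval to the right of it, and attempt the gate where the two meet. Stop on success.
3. On failure, delete the right segment and return to step 2. After $q$ failures, delete everything and return to step 1.

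The choice $q=1$, $b=\lfloor\ell/2\rfloor$ is ordinary doubling. A larger $q$ lets a long, expensive segment be tried against many short, cheap ones.

The second subroutine, **Patch**, joins two long segments that meet at a station $x$. Let $y$ be the right end of the left segment and $z$ the left end of the right one. Initially $y=z=x$.

1. Attempt the gate at $z$, and stop on success. A failure opens a gap of two links.
2. Build a bridge on the whole gap $[y,z]$ and attempt the gate at $y$. On success the left segment reaches $z$, so return to step 1. On failure, delete the bridge and repeat step 2 on the gap, which is now one link wider.

Patch gives up after $R$ failures of step 1, or after $H-1$ consecutive failures of step 2, where

$$R=\lceil \ln(40)/p\rceil,\qquad H=1+\lceil\ln(40R)/p\rceil .$$

It therefore touches only links within distance $H$ of $x$.

Now set $K=2H+1$ and divide the repeater into blocks of between $K$ and $2K-1$ links. If $N<K$, there is a single block. The repeater runs in cycles of fixed length, each with two phases.

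- **Phase 1.** Every empty block runs Build. A block that misses the deadline is emptied again.
- **Phase 2.** Every unjoined boundary between two full blocks runs Patch. If a Patch gives up or misses the deadline, both of its blocks are emptied.

Damage can spread from one block to its neighbors. However, the deadlines can be chosen so that the mean number of empty blocks at least halves in every cycle. Neither the block size nor the cycle length depends on $N$. This gives our first result, proved in App. B.

**Result 1.** *For every $p>0$ there is a constant $A(p)$ such that, for all $N$, $P_0$ and $\delta\le1/2$, the repeater is complete after*

$$T=\frac{A(p)}{P_0}\log_2\frac N\delta \tag{1}$$

*rounds with probability at least $1-\delta$. Signalling delays are included, and no control message travels more than $3K$ links. As $p\to0$, one can take $A(p)=2^{(\xi+o(1))\log_2^2(1/p)}$, where*

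$$\xi=1+\int_0^1 a\log_2\!\left(1-2^{-1/a}\right)da\approx0.69 . \tag{2}$$

### B. Secret key rate

For key distribution, no station needs to wait for news from distant ones [14]. At the fixed time (1), the inner stations measure in the $X$ basis, the end stations measure in their chosen bases, and the next run begins. Incomplete runs are discarded afterwards, and the Pauli corrections are applied to the classical data. With $\delta=1/2$ and one round for the measurement,

$$r_{\rm secret}\ \ge\ \frac{f_{\rm secret}}{2\tau\,[1+A(p)\log_2(2N)/P_0]} . \tag{3}$$

For the asymmetric six-state protocol with pairs of fidelity $F$, treated as Werner states, the secret fraction is $f_{\rm secret}=1-h(1-F)-(1-F)\log_23$, where $h$ is the binary entropy [15]. No atom has to store a qubit for more than $O(\log N)$ rounds.

With ideal heralded operations, $F=1$. If each successful operation has an unheralded error $\epsilon_g$, then $1-F=O(N\epsilon_g)$ at fixed $p$ and $P_0$ (App. A). This is the same order in $N$ as for the repeater of Ref. [2]. Neither scheme corrects such errors.

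## III. Other repeater protocols

### A. Protocols based on swapping

For $N=2^n$, the nested repeater of Ref. [2] has the estimated rate

$$r_{\rm nested}\approx\frac{P_0}{\tau}\left(\frac{2p}{3}\right)^{n}. \tag{4}$$

A power law is unavoidable with swapping alone [6], as a short argument shows. Give a pair spanning $\ell$ links the weight $\ell^\alpha$, with $\alpha=1+\log_2(1/p)$. Convexity gives $p(\ell+\ell')^\alpha\le\ell^\alpha+\ell'^\alpha$, so no swap increases the mean total weight. Link attempts add at most $2NP_0$ per round on average, and each delivered pair carries weight $N^\alpha$. Hence

$$r_{\rm swap}\le\frac{2P_0}{\tau}\,N^{-\log_2(1/p)} .$$

For every $p<1$, the ratio of Eq. (3) to this bound grows without limit with $N$.

### B. Arbitrary protocols

We now allow any adaptive use of the two atoms per station. Either atom may be used for either link. Gates may be arbitrary two-qubit unitaries, and gates, single-qubit operations and classical communication may all be instantaneous. Only link attempts take a round. Let $T^*$ be the least number of rounds in which some protocol entangles the end stations with probability at least $1/2$.

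Every link must succeed at least once. Within $T$ rounds this has probability at most $[1-(1-P_0)^{2T}]^N$. Together with Result 1, this shows that $T^*=\Theta(\log N)$ for all fixed $p>0$ and $P_0<1$. The dependence on $p$ is also optimal.

**Result 2.** *As $p\to0$, uniformly in $P_0$ and in $N\ge p^{-2}$,*

$$T^*=2^{(\xi+o(1))\log_2^2(1/p)}\ \frac{\ln N}{P_0}. \tag{5}$$

The reason is geometric. In Build, a segment of $s\ll1/p$ links survives of order $s$ failures, so it is made about $1/(ps)$ times, while its partner is made $1/p$ times. The building time therefore behaves as

$$t(s)\sim\frac{t((1-\beta)s)}{ps}+\frac{t(\beta s)}{p},$$

and optimizing $\beta$ gives the constant $\xi$. To do better, a protocol would have to reuse *both* partners many times. Appendix C shows that this is impossible with two atoms per station, because separate entangled states cannot interlace along the line.

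## IV. Rates for realistic parameters

The constant $A(p)$ is large, and we have not optimized it. For good cavities the blocks are unnecessary. Instead, in every round each absent link is attempted, and each unjoined station with both links present attempts its gate. Joining as soon as possible in this way was suggested, but not analyzed, in Ref. [13].

**Result 3.** *Suppose that $0<\theta<1$ satisfies*

$$(1-p)\left(2+\frac{2}{2-\theta}\right)\le(1-\theta)(1-\theta P_0), \tag{6}$$

*which is possible whenever $p>2/3$. Then this protocol is incomplete after $T$ rounds with probability at most*

$$\frac{2(N-1)}{(2-\theta)(1-\theta)}\,(1-\theta P_0)^T .$$

*It uses on average at most $(N-1)p/(3p-2)$ successful gates.*

We evaluate this for 1000 km with the parameters of Ref. [2] at $C=1000$. These are $p=0.81$, $\tau_{\rm loc}=10.3\ \mu$s, $c=2\times10^5$ km/s, $P_0\approx\frac18e^{-L_0/22\,{\rm km}}$ and a gate error of $4\times10^{-5}$. We neglect dark counts. Equation (6) holds with $\theta=0.36$ for all $P_0\le0.105$. A run of $T=\lceil\ln[19.1(N-1)]/(0.36P_0)\rceil$ rounds then succeeds with probability at least 0.9, so the pair rate is at least $0.9/[(T+1)\tau]$.

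| $N$ | $P_0$ | $\tau$ (µs) | Nested pair rate, Eq. (4) | Pair rate, at least | $1-F$, at most | Key rate, at least |
|---|---|---|---|---|---|---|
| 32 | 0.0302 | 166.6 | 8.3 Hz | 9.1 Hz | 0.26% | 8.8 Hz |
| 64 | 0.0614 | 88.4 | 17 Hz | 31 Hz | 0.53% | 29 Hz |
| 128 | 0.0876 | 49.4 | 24 Hz | 73 Hz | 1.07% | 65 Hz |
| 256 | 0.1047 | 29.8 | 25 Hz | 132 Hz | 2.14% | 108 Hz |

The nested estimate saturates near 25 Hz, although it omits the signalling between swap levels. Our guaranteed key rate passes 100 Hz.

Equation (4) is only an estimate, and the numerical optimization of Ref. [2] reports about 16 Hz at $N=32$. Our bound does not exceed that figure at $N=32$. Per station, our best entry (0.5 Hz at $N=128$) is about equal to it. At 1000 km, the gain we can guarantee is thus that additional stations continue to raise the rate.

## V. Conclusion

Gate failure need not impose a power law on a cavity-based repeater. With two qubit atoms per station, local repair gives a logarithmic delivery time for every nonzero success probability. Equation (5) shows that this is optimal in $N$ and in the leading exponent of the dependence on $p$.

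The lower bound concerns the first pair delivered by an empty repeater. It leaves open whether pipelining or coding can remove the logarithm from the sustained rate at small $p$. The bound also relies on having only two atoms per station. Finally, unheralded errors still limit the number of links, so very long repeaters would need purification or error correction in addition.

## Appendix A: Error analysis

We use two facts about graph states [16]. A CZ gate between two unconnected vertices adds an edge. A $Z$ measurement removes a vertex, up to a $Z$ correction on its neighbors when the outcome is $-1$. These give rules 1 and 3. When a link is deleted, the only corrections that matter act within the stations that measure.

For rule 2, consider a failed gate at an unjoined station $x$. Each of its qubits has a single neighbor in the graph, at $x-1$ or $x+1$. Measure these two neighbors in the $Z$ basis. The measurements commute with whatever happened at $x$, so we may imagine that they came first. The qubits at $x$ are then in a product state with the rest, and losing them does no further harm. The measurements also commute with simultaneous CZ gates at $x\pm1$.

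Number the qubits of a complete repeater $1,\dots,2N$. Products of alternate cluster stabilizers give $X_1X_3\cdots X_{2N-1}Z_{2N}$ and $Z_1X_2X_4\cdots X_{2N}$. Measuring the inner qubits in the $X$ basis therefore fixes $X_1Z_{2N}$ and $Z_1X_{2N}$, which specifies a maximally entangled pair.

Suppose now that each successful operation is followed by a Pauli error with probability at most $\epsilon_g$, independently of the heralds. The course of the protocol depends only on the heralds. If $n_{\rm op}$ is the number of such operations, a union bound gives

$$1-F\le\epsilon_g\,\langle n_{\rm op}\rangle/\Pr(\text{complete}). \tag{A1}$$

By Eq. (B3) below, the block protocol calls $O(N)$ top-level subroutines on average. Each has size and duration independent of $N$, so $\langle n_{\rm op}\rangle=O(N)$.

## Appendix B: Rate analysis

### 1. Building a segment

Let $t_\ell$ be the mean number of rounds until all stations of the interval know that Build has finished, for the best choice of parameters. Let $t(s)=\max_{\ell\le s}t_\ell$. We have $t_1=1/P_0$.

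After each recursive call, at most $\ell+2\le2\ell$ rounds suffice for the gate, the announcement of its outcome and any deletions. Step 1 is executed $1/[1-(1-p)^q]$ times on average, and step 2 is executed $1/p$ times. Thus

$$t_\ell\le\frac{t(\ell-b)+2\ell}{1-(1-p)^q}+\frac{t(b+q-1)+2\ell}{p}. \tag{B1}$$

Put $\tilde t(s)=t(s)+4s$. For integer $s$, ordinary doubling gives $t(2s)\le2\tilde t(s)/p$, and hence

$$\tilde t(2s)\le(4/p)\,\tilde t(s),\qquad \tilde t(1)\le5/P_0 . \tag{B2}$$

### 2. Patches and cycles

Each failure of step 1 of Patch moves $z$ one station to the right, so $z\le x+R\le x+H$. Each run of step 2 starts with $y\ge x-1$, so $y\ge x-H$. Since blocks have at least $2H+1$ links, the patches at the two ends of a block use disjoint links. A successful Patch restores every link and join that it damaged.

The probability of giving up is at most $(1-p)^R+R(1-p)^{H-1}\le1/20$. On average, step 1 occurs at most $1/p$ times and step 2 at most $1/p^2$ times. Each takes at most $\tilde t(2K)$ rounds on average, including signalling.

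Choose the deadlines $10\,t(2K)$ for phase 1 and $40\,\tilde t(2K)/p^2$ for phase 2. By Markov's inequality, each Build and each Patch then fails with total probability at most $1/10$, whatever happened before. Allow $3K+2$ rounds after each phase for announcements and deletions. A whole cycle then fits within $T_{\rm cyc}=50\,\tilde t(2K)/p^2$ rounds.

At the end of a cycle, every block is full or empty, and every boundary between two full blocks is joined. The repeater is therefore complete if no block is empty. Let $E_j$ be the number of empty blocks after cycle $j$. In the next cycle, each of them causes one Build and at most two Patches. A failed Build leaves one empty block, and a failed Patch leaves two. Consequently

$$\langle E_{j+1}\rangle\le\left(\tfrac1{10}+2\cdot2\cdot\tfrac1{10}\right)\langle E_j\rangle=\tfrac12\langle E_j\rangle . \tag{B3}$$

This gives $\Pr(E_j>0)\le N2^{-j}$. Equation (1) follows with $A(p)$ any upper bound on $2P_0T_{\rm cyc}$. By Eq. (B2), one may take $A(p)=500\,p^{-2}(4/p)^{\lceil\log_22K\rceil}$.

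### 3. Small success probability

Let $d=\log_2(1/p)$. For $0<u\le1$, define $a(u)\in(0,1]$ by

$$2^{-1/a}+2^{-u/a}=1 .$$

The inverse function $u(a)=-a\log_2(1-2^{-1/a})$ is smooth and has a positive derivative, with $u(0^+)=0$ and $u(1)=1$. Hence $a(u)$ is increasing, is Lipschitz away from $u=0$, and has $\int_0^1a(u)\,du=\xi$. For $1\le s\le2^d$, define

$$\Phi(s)=d\int_0^{\log_2s}a(1-y/d)\,dy .$$

This function is increasing, has slope at most $d$ in the variable $\log_2s$, and is at most $\xi d^2$.

Fix $0<\varepsilon<1/4$ and let $d$ be large. From now on, implied constants depend only on $\varepsilon$. For $2^{\varepsilon d}\le s\le2^{(1-\varepsilon)d}$, put

$$u=1-\frac{\log_2s}{d},\qquad\beta=2^{-1/a(u)} .$$

Then $u\ge\varepsilon$, $2^{ud}=1/(ps)$ and $1-\beta=2^{-u/a(u)}$. Also, $\beta$ lies between a positive constant and $1/2$. Replacing $s$ by $\beta s$ or $(1-\beta)s$ lowers $\log_2s$ by $1/a(u)$ or $u/a(u)$, both of which are $O(1)$. On these intervals the slope of $\Phi$ is $d\,a(u)+O(1)$. Therefore

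$$\Phi(s)-\Phi(\beta s)=d+O(1),\qquad\Phi(s)-\Phi((1-\beta)s)=ud+O(1). \tag{B4}$$

We claim that, with $B=2^{2\varepsilon d^2}/P_0$,

$$t(s)\le B\,2^{(1+\varepsilon)\Phi(s)}\qquad\text{for }1\le s\le2^{(1-\varepsilon)d}. \tag{B5}$$

For $s\le2^{\varepsilon d}$, Eq. (B2) gives $t(s)\le5(4/p)^{\varepsilon d+1}/P_0\le B$.

For a larger integer $\ell$ we use induction. Take $u$ and $\beta$ at $s=\ell$, and choose $q=\lfloor\ell/d\rfloor$ and $b=\lfloor\beta\ell\rfloor-q$. These are admissible for large $d$, and they satisfy

$$b+q\le\beta\ell,\qquad \ell-b\le(1-\beta)\ell\,(1+4/d),$$

$$\frac1{1-(1-p)^q}\le1+\frac1{pq}\le3d\,2^{ud}.$$

The factor $1+4/d$ changes $\Phi$ by at most 6, and $2\ell\le B$. Inserting the induction hypothesis and Eq. (B4) into Eq. (B1) gives

$$t_\ell\le B\,2^{(1+\varepsilon)\Phi(\ell)}\times O\!\left(d\,2^{-\varepsilon ud}+2^{-\varepsilon d}\right).$$

The last factor is below 1 for large $d$, which proves Eq. (B5).

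Since $K=O(d\,2^d)$, a further $\varepsilon d+O(\log d)$ doublings reach the length $2K$. Equations (B2) and (B5) then give

$$P_0T_{\rm cyc}\le2^{(\xi+4\varepsilon)d^2+O(d\log d)} .$$

As $\varepsilon$ is arbitrary, this completes the proof of Result 1 and gives the upper bound in Result 2.

### 4. Joining as soon as possible

News of a failed gate reaches both neighbors within the same round, so the affected links can be attempted again in the next one. Give a joined station weight zero. Give an unjoined inner station with $j$ absent links the weight $w_j$, where

$$w_0=1-\theta,\qquad w_1=1,\qquad w_2=2/(2-\theta).$$

Losing one link through a neighbor's failure raises a station's weight by at most 1. We charge this increase to the station that failed. The mean weight attributed after one round to a station with $j=0,1,2$ is then at most, respectively,

$$(1-p)(w_2+2),\qquad P_0w_0+(1-P_0)w_1,$$

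$$P_0^2w_0+2P_0(1-P_0)w_1+(1-P_0)^2w_2 .$$

Each is at most $(1-\theta P_0)w_j$. For $j=0$ this is Eq. (6), for $j=1$ it is an equality, and for $j=2$ it reduces to the true inequality $w_0+w_2\le2$.

The total weight starts at $(N-1)w_2$ and is at least $w_0$ while the repeater is incomplete. Markov's inequality gives the first claim of Result 3.

For the second claim, let $n_s$ and $n_f$ count the successful and failed gates up to any fixed time. A failure undoes at most two joins, so $n_s\le N-1+2n_f$. Since $\langle n_f\rangle=\langle n_s\rangle(1-p)/p$, we obtain $\langle n_s\rangle\le(N-1)p/(3p-2)$. The infidelities in Sec. IV follow from this and Eq. (A1).

## Appendix C: Lower bound for arbitrary protocols

### 1. Connected pieces

By a *qubit* we now mean an atom between two resets, and we call it *live* until the second reset. Link attempts and failed gates reset their atoms. Draw an edge between two qubits for each successful link attempt or gate. Given the full classical record, the state is a product over the connected components of this graph, with discarded qubits kept in their components. The end stations can thus be entangled only if a path connects them.

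Fix $\varepsilon$ as in App. B 3 and set $W=\lfloor2^{(1-\varepsilon)d}\rfloor$. For large $d$ we have $4pW\le1$. Choose $M=\lfloor N/W\rfloor$ windows of $W$ consecutive links, with no link in common. In each window, keep only the edges from its own links and from gates at its inner stations.

The *range* $I(A)$ of a component $A$ is the interval of stations containing its past and present qubits. Its *span* is the number of links in that interval. A window is *crossed* once one of its components has span $W$. A path between the end stations requires every window to be crossed.

A *piece* is a component from its birth until it next merges with another. Pieces are born by a reset, a successful link attempt or a merge. The span of a merged piece is at most the sum of the spans of its two parents. A piece of span $\sigma$ has at most $2(\sigma+1)$ live qubits, and it gains none during its life. Every gate attempt with another piece either ends it or costs it a qubit. It therefore takes part in at most $2(\sigma+1)$ such attempts.

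Order the live qubits of a window by station. Insert the two qubits of a new link next to each other, as the last qubit of the left station and the first of the right. Because a station has only two atoms, every gate acts on qubits that are adjacent in this order.

**Nesting property.** *If a live qubit of a piece $B$ lies between two live qubits of another piece $A$, then (i) all live qubits of $B$ lie between these two, and (ii) $I(B)\subseteq I(A)$.*

We check that each operation preserves this. Removing a qubit does so trivially. A new qubit or new link inserted between two qubits of $A$ lies within $I(A)$, and it encloses nothing.

Now let $C$ and $C'$ merge through adjacent qubits, and let $D$ be any other piece. Property (i) says that no two pieces interlace. Take two qubits of $D$. Each of $C$ and $C'$ lies wholly between them or wholly outside. Their adjacent qubits are on the same side, so the same holds for $C\cup C'$. This proves (i).

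If $C\cup C'$ lies between two qubits of $D$, then so did both parents, and (ii) is inherited. If instead a qubit of $D$ lies between two qubits of $C\cup C'$, the two merging qubits are on the same side of it. One parent then has qubits on both sides of it, so that parent's range already contains $I(D)$. This proves (ii).

**Counting property.** *Let $r>0$. Until the window is crossed, the number of gate attempts between two distinct pieces of span at least $r$ is at most four times the number of pieces born with span in $[r,W)$.*

Call a piece *heavy* if its span is at least $r$. A *heavy contact* is a pair of live qubits at one inner station that belong to distinct heavy pieces. Every attempt to be counted permanently uses up one heavy contact.

New heavy contacts arise only at the birth of a heavy piece. A new link brings at most two. In a merge, they must involve a qubit of a parent $A$ that was not heavy. By (ii), no qubit of a heavy piece lies between two qubits of $A$. So $A$ touches heavy pieces at most twice, to the left of its first qubit and to the right of its last. Two parents give at most four new heavy contacts, which proves the claim.

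### 2. The number of large pieces

Call a gate attempt *critical* if its success would cross a window for the first time. For each window $w$, draw in advance the index $G_w$ of its first successful critical attempt. The $G_w$ are independent geometric variables with parameter $p$. Conditional on all of them, every other gate still succeeds with probability $p$ given the past, and every link attempt with probability $P_0$.

Fix a window and a time $T$. Let $n(s)$ be the mean number of pieces born with span in $[s,W)$, up to time $T$ and before crossing, conditional on all the $G_w$. To make it finite, cap the number of operations. None of our bounds depends on the cap.

Pieces with span in $[s,W)$ take part in at most $2W$ attempts each. The mean number of counted pieces that have such a parent is therefore at most $2pW\,n(s)\le n(s)/2$. It follows that $n(s)\le2f(s)$, where $f(s)$ is the mean number of counted pieces without such a parent.

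For $s=1$, the latter are new links, so

$$n(1)\le n_0\equiv4WTP_0 .$$

For $s>1$, they come from merging two pieces whose spans are both below $s$ and sum to at least $s$. Fix any $\beta\in(0,1/2]$. There are two cases.

- Both spans are at least $\beta s$. By the counting property, there are on average at most $4n(\beta s)$ such attempts.
- One span is below $\beta s$. The other then lies between $(1-\beta)s$ and $s$. There are on average at most $4s\,n((1-\beta)s)$ such attempts.

Each of these attempts that is not critical succeeds with probability $p$, so

$$n(s)\le8p\,\big[n(\beta s)+s\,n((1-\beta)s)\big]. \tag{C1}$$

This recursion mirrors the one for Build. It implies

$$n(s)\le n_0\,2^{\varepsilon d^2-(1-\varepsilon)\Phi(s)}\qquad\text{for }1\le s<W. \tag{C2}$$

Indeed, for $s\le2^{\varepsilon d}$ we have $\Phi(s)\le\varepsilon d^2$ and $n(s)\le n_0$. For larger $s$, take $\beta$ from App. B 3. Both arguments on the right of Eq. (C1) are then smaller than $s$ by at least a fixed factor, so induction applies. Using $p=2^{-d}$, $ps=2^{-ud}$ and Eq. (B4), we bound $n(s)$ by the right side of Eq. (C2) times $O(2^{-\varepsilon d}+2^{-\varepsilon ud})$. This factor is below 1 for large $d$.

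### 3. The slowest window

Every critical attempt involves a piece with span in $[W/2,W)$. We also have $\Phi(W/2)\ge(\xi-\varepsilon)d^2-O(d)$. In any window, the conditional mean number of critical attempts is thus at most

$$2W\,n(W/2)\le TP_0\,2^{-(\xi-3\varepsilon)d^2+O(d)} .$$

Apply this to the window with the largest $G_w$, which needs $G_{\max}$ critical attempts before it is crossed. For small $p$,

$$\Pr(G_{\max}\le\ln M)\le\left[1-(1-p)^{\ln M}\right]^M\le e^{-\sqrt M}.$$

The assumption $N\ge p^{-2}$ gives $M\ge\sqrt N\ge1/p$. By Markov's inequality,

$$\Pr(\text{end stations entangled by time }T)\le e^{-1/\sqrt p}+\frac{TP_0}{\ln N}\,2^{-(\xi-3\varepsilon)d^2+O(d)} .$$

For this to reach $1/2$, we need $T\ge2^{(\xi-3\varepsilon)d^2-O(d)}\ln N/P_0$. Since $\varepsilon$ is arbitrary, Result 2 follows.
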